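\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\xhdr}[1]{\paragraph*{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Randomized Delegation Outperforms Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who asks a self-interested agent to search on her behalf gives up
some of the value she could have found alone. Kleinberg and Kleinberg bounded
this loss by relating delegation to prophet inequalities. When the two parties'
utilities are independent, they showed that the principal keeps a $1-1/e$
fraction of the value if she cannot see the agent's utility, and a fraction
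approaching $0.745$ if she can. Both constants are optimal for deterministic
mechanisms.

We show that lotteries overcome both barriers, with no payments and no further
information or power of verification. A principal who knows nothing about the
agent's utility can keep a $0.642$ fraction, for any number of samples. One who
observes it can keep $3/4$ once the number of samples is large, which is more
than any stopping rule can guarantee. We also find the exact deterministic
factor for each number of samples when the agent's utility is observed, and we
raise the factor for budgeted search with binary outcomes from $0.316$ to $1/2$.
\end{abstract}

\section{Introduction}

A firm asks one of its divisions to recommend a project; a regulator asks two
companies to propose the terms of their merger. In each case one party, the
\emph{agent}, examines the options, while another, the \emph{principal}, decides
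which proposals will be approved. Their preferences differ, and the principal
cannot correct for this with money. Her only instrument is the approval policy
that she announces in advance \citep{holmstrom,av}.

How much does she lose? \citet{kk} compared her utility with what she would get
by choosing directly among the agent's $n$ samples. Their main theorem has three
parts. She can always keep a fraction $1/2$. If the two utilities are
independent and atomless, she can keep $1-1/e$. If she also observes the agent's
utility, she can keep $(1-6/n)\alpha$, where $\alpha=0.74544\ldots$ solves
\begin{equation}\label{eq:kertz}
 \int_0^1\frac{dw}{1/\alpha-1+w-w\ln w}=1 .
\end{equation}
This is the optimal constant in the i.i.d.\ prophet inequality
\citep{hk,kertz,correa}. They also proved that none of $1/2$, $1-1/e$ and
$\alpha$ can be improved by a deterministic mechanism. The reason is that an
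agent who proposes his favorite eligible solution behaves like a stopping rule
that reads the samples in his order of preference.

\xhdr{The Present Work}
It is natural to expect the same limits to hold for a principal who can toss
coins. Randomization does not help in optimal stopping, and \citet{bd} showed
that menus of lotteries cannot beat $1/2$ in general. We show that the other two
constants are different: lotteries beat both.

\subsection{Overview of Models}

\xhdr{A Distributional Model}
The agent draws $n$ independent samples from a known distribution and sends a
message. The principal responds by selecting at most one solution. All of this
is as in \citet{kk}, except that her selection may be random. In particular, she
learns whether a solution was really sampled only by selecting it. This matters,
since a principal who could check every claim would simply demand to see all $n$
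samples.

\xhdr{A Binary Model}
Here the options are publicly known, and the agent pays to learn which of them
are feasible. We study the version in which at most $n$ options can be examined.

\subsection{Overview of Results}

Our main result is Theorem~\ref{thm:main}. The table shows worst-case factors as
$n\to\infty$. Its last column is proved in Appendix~\ref{app:limits}.
\begin{center}
\begin{tabular}{lccc}
\hline
Utilities & Best deterministic & Our lotteries & Upper bound for lotteries\\
\hline
arbitrarily correlated & $1/2$ & & $1/2$\\
independent, agent's hidden & $0.632\ldots$ & $\mathbf{0.642}$ & $2/3$\\
independent, agent's observed & $0.745\ldots$ & $\mathbf{3/4}$ & $0.854$\\
\hline
\end{tabular}
\end{center}
Thus we improve each constant that can be improved. We do not determine the
optimal randomized factors in the last two rows.

\xhdr{Quotas}
When the agent's utility is hidden, the principal lets him design the lottery,
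but limits the probability he may put on each solution. The limit is a power of
the solution's percentile in her own ranking. Under a threshold, one moderately
good solution that the agent likes can shut out an excellent one. Under quotas,
it uses up only part of the probability.

\xhdr{Exchanges}
Quotas still describe an online process, so they cannot beat $\alpha$. To do
that we must sometimes take probability back from a solution that the agent
prefers. The principal can arrange this by compensating him with a small chance
of one of his very favorite samples. Such a currency is costly, because the
agent can collect it by making false claims. Roughly, a budget of $\eps$ costs
$O(\eps)$, but it lets the principal move probability $\eps/\Delta$ between
solutions whose values to the agent differ by $\Delta$. Summed over all scales
of $\Delta$, the gain is of order $\eps\ln(1/\eps)$.

\xhdr{Bounds for deterministic mechanisms}
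When the agent's utility is observed, we identify the optimal deterministic
factor $\alpha_n>\alpha$ for each $n$. In the budgeted binary model, we replace
the factor $\frac12(1-\frac1e)$ of \citet{kk} by $\frac12$.

\subsection{Further Discussion of Related Work on Delegation}

\citet{av} gave examples in which randomization or multiple proposals help the
principal. \citet{bd} studied menus of lotteries in the approximation framework
and asked whether they improve worst-case guarantees under richer constraints.
Our results show that they already do so for a single choice, once utilities are
independent. The recent optimal bound of $1/2$ for matroid delegation
\citep{abdi} extends the correlated case and uses deterministic menus.

The closest precedent for our exchange mechanism is the work of \citet{gs} on
minimax regret. They also divide projects into two tiers, discount the lower
tier, and randomize over a proposed set so that the agent gets the best payoff
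he could get from a single member. Their agent can propose only projects that he
has. Ours can invent them, and this is what limits the supply of currency.

On the side of prophet inequalities, $1-1/e$ is the limit of static thresholds
\citep{ehsani,am}. Thresholds that change over time do better \citep{correa},
but in delegation ``time'' is the agent's utility, so they require it to be
observed. The i.i.d.\ algorithm of \citet{pt} removes the term $6/n$ from the
bound of \citet{kk}. Our deterministic rule is their construction with its
parameter tuned to $n$; what we add there is the matching upper bound. The
differential equation that we use for thresholds is the one in \citet{kk}, which
goes back to \citet{kertz}. Like \citet{kk} and \citet{pt}, we compare with the
prophet one tail probability at a time.

\section{Model and Preliminaries}

Solutions form a probability space $\Omega$. A solution $\omega$ is worth
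$x(\omega)\ge0$ to the principal and $y(\omega)\ge0$ to the agent, with
$\E x<\infty$. The agent privately draws i.i.d.\ samples
$\omega_1,\dots,\omega_n$. We write $x_i,y_i$ for their utilities,
$x_*=\max_i x_i$, and $F$ for the distribution function of $x$. Unless we say
otherwise, $x$ and $y$ are independent and atomless.

\begin{defn}[mechanisms]
A \emph{lottery} is a finitely supported function $\lambda:\Omega\to[0,1]$ with
total mass at most $1$. A \emph{mechanism} assigns a lottery to each signal the
agent may send, and the principal selects $\omega$ with probability
$\lambda(\omega)$. If she selects nothing, both parties get $0$. If she selects
a solution that was not sampled, she gets $0$ and the agent gets $-1$.
\end{defn}

The agent maximizes his expected utility. A mechanism \emph{has factor $\rho$}
if the principal's expected utility is at least $\rho\,\E x_*$ under
\emph{every} best response. We say that $y$ is \emph{observed} if the mechanism
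may depend on the function $y$, and \emph{hidden} if it may not.

\begin{defn}[fractional selection rules]
A \emph{fractional selection rule} maps the samples to masses
$\lambda_1,\dots,\lambda_n\ge0$ with sum at most $1$. It satisfies a
\emph{prophet inequality with factor $\rho$} if
\[
 \E\sum_i\lambda_i\one[x_i>v]\ \ge\ \rho\Pr(x_*>v)\qquad\text{for all }v\ge0 .
\]
\end{defn}

Integrating over $v$ gives $\E\sum_i\lambda_i\min(x_i,M)\ge\rho\,\E\min(x_*,M)$
for every $M\le\infty$.

\section{Analyzing Randomized Delegation Via Prophet Inequalities}

We first describe three selection rules and state their guarantees, which are
proved in Appendix~\ref{app:proofs}. We then show how the principal can obtain
the same guarantees from the agent.

\subsection{Fractional prophet inequalities}\label{sec:rules}

\xhdr{The quota rule}
Fix $\kappa>0$ and give sample $i$ the \emph{quota} $a_i=F(x_i)^{1/\kappa}$. Go
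through the samples in decreasing order of $y$, giving each one its quota or all
of the remaining mass, whichever is less.

\begin{thm}\label{thm:quota}
For every $n$ there is a $\kappa$, depending only on $n$, for which the quota
rule satisfies a prophet inequality with factor $0.642$.
\end{thm}

\xhdr{The exchange rule}
Fix the constants and functions
\begin{gather*}
 \eps=\tfrac1{60},\qquad \beta=0.311,\qquad c=\tfrac1{1+\beta},\qquad
 z_0=0.1,\qquad z_1=0.05,\\
 D(z)=\beta e^z+1+z,\qquad W(z)=ce^{-z}D(z).
\end{gather*}
Let $z(t)=z_0$ until time $t_0=-\ln W(z_0)/z_0$, and let $z'=D(z)$ afterwards.
The function $z$ reaches infinity at a time $T$, and Lemma~\ref{lem:schedule}
shows that $T<1$.

Let $n\ge3$, $\eta=(\ln n)/n$ and $N=(1-\eta)n$. Rescale the agent's utility so
that $\Pr(y\ge1)=\eta$; his penalty becomes some $\pi>0$. Solutions with $y\ge1$
are \emph{currency}. Every other solution $\omega$ has a \emph{time} and a
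\emph{rank},
\[
 t=\frac{\Pr(y(\omega)<y<1)}{1-\eta},\qquad q=N\bigl(1-F(x(\omega))\bigr).
\]
The agent prefers early times, and the principal prefers small ranks. Such a
solution is \emph{eligible} if $t<T$ and $q\le z(t)$. An eligible solution is
\emph{premium} if $q\le z_1$, and \emph{regular} otherwise. Its \emph{score}
$u(\omega)$ is $y(\omega)$ if it is premium and $(1-\eps)y(\omega)$ if it is
regular. Let $u_*$ be the maximum of $\eps$ and the scores of the eligible
samples. For $y\ge y'$, write $\hat y=\max(y,\eps)$, $\hat y'=\max(y',\eps)$ and
\[
 K(y,y')=\min\left\{\frac{\hat y'}{\hat y},\ \frac{\eps}{\hat y-\hat y'}\right\},
 \qquad\text{where }\eps/0=\infty .
\]
If no sample is eligible, the rule selects nothing. Otherwise let $i$ be the
earliest eligible sample, and let $j$ be the earliest premium sample, if there
is one.
\begin{enumerate}
\item[(a)] If $j$ exists and $y_j=u_*$, give mass $1$ to $j$.
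\item[(b)] Otherwise give mass $1-\eps$ to $i$. If $j$ exists and $j\ne i$, then
move mass $p=(1-\eps)K(y_i,y_j)$ from $i$ to $j$.
\end{enumerate}

\begin{thm}\label{thm:exchange}
Let $\bar c=(1-\eps)c=0.75006\ldots$\,. The exchange rule satisfies a prophet
inequality with factor $\bar c-O(\frac{\log n}{n})$, where the implied constant
is absolute.
\end{thm}

\xhdr{An oblivious stopping rule}
Following \citet{kk}, call a rule \emph{oblivious} if it gives mass $1$ to the
sample with largest $y$ in a fixed set of solutions. For $n\ge2$ let
$S_a(p)=1-a\Pr(\mathrm{Bin}(n,p)\ge2)$, and let $\alpha_n$ be the value of
$a\in(0,1)$ for which
\begin{equation}\label{eq:alphan}
 a\int_0^1(n-1)(1-p)^{n-2}S_a(p)^{-(n-1)/n}\,dp=1 .
\end{equation}
The left side increases continuously from $0$ to more than $1$, so $\alpha_n$ is
well defined. For example, $\alpha_2=0.805\ldots$\,.

\begin{thm}\label{thm:obliv}
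For every $n\ge2$ we have $\alpha_n>\alpha$, and some oblivious rule satisfies a
prophet inequality with factor $\alpha_n$.
\end{thm}

\subsection{Reducing randomized delegation to prophet inequalities}

The quota rule and oblivious rules are easy to implement. The exchange rule
needs more care, since it moves mass in a direction that the agent dislikes.

An \emph{offer} is a pair $(\lambda,m)$ consisting of a lottery on eligible
solutions and a number $m\ge0$, which stands for utility to be delivered in
currency. It is \emph{admissible} if $m+\sum_\omega\lambda(\omega)\le1$ and
\begin{equation}\label{eq:adm}
 m+\sum_{\omega\in A}\lambda(\omega)y(\omega)\ \le\
 \max\bigl(\{\eps\}\cup\{u(\omega):\omega\in A\}\bigr)
\end{equation}
for every subset $A$ of the support of $\lambda$. Taking $A$ to be the part of
the support that was really sampled, we see that no admissible offer is worth
more than $u_*$ to the agent, whatever he invents. The next lemma says that the
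exchange rule can be made worth exactly this much.

\begin{lem}\label{lem:adm}
If $\lambda$ is the output of the exchange rule and
$m=u_*-\sum_\omega\lambda(\omega)y(\omega)$, then $(\lambda,m)$ is admissible.
\end{lem}
\begin{proof}
This is immediate if no sample is eligible, and in case (a). In case (b) we have
$u_*=\max\{\eps,(1-\eps)y_i\}$. Setting $p=0$ if no mass is moved,
\[
 m=u_*-(1-\eps)y_i+p(y_i-y_j)\ge0 .
\]
If $A$ contains $\omega_i$, the right side of \eqref{eq:adm} is at least $u_*$,
so the inequality holds. It remains to show that $m\le\eps$ and, when mass is
moved, that $m+py_j\le\hat y_j$. The first of these also gives
$m+\sum\lambda\le1$.

If $u_*=\eps$, then $m+py_j=\eps-(1-\eps-p)y_i\le\eps$, which gives both claims.
Otherwise $\hat y_i=y_i$, and $m=0$ unless mass is moved. If it is moved, then
$m+py_j=py_i\le\hat y_j$ by the first term in $K$. This gives $m\le\eps$ when
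$y_j<\eps$. When $y_j\ge\eps$, the second term in $K$ gives
$m=p(y_i-y_j)\le\eps$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that the agent draws $n$ i.i.d.\ samples and that the two utilities are
independent and atomless.
\begin{enumerate}
\item If $y$ is hidden, there is a mechanism with factor $0.642$.
\item If $y$ is observed, there is a mechanism with factor
$0.75006-O(\frac{\log n}n)$. In particular, the factor is at least $3/4$ for all
$n$ above an absolute constant.
\item If $y$ is observed and $n\ge2$, there is a deterministic mechanism with
factor $\alpha_n>\alpha$, and no larger factor can be guaranteed
deterministically.
\end{enumerate}
Consequently, when $y$ is observed, a single constant larger than $\alpha$ can
be guaranteed for all $n$.
\end{thm}
\begin{proof}
For part 1, let the agent name any lottery such that
$\lambda(\omega)\le F(x(\omega))^{1/\kappa}$ for all $\omega$. Mass on unsampled
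solutions only hurts him, and the $y_i$ are almost surely distinct and positive.
His unique best response is therefore to fill the quotas in decreasing order of
$y$, and Theorem~\ref{thm:quota} applies.

For part 2, we use a little extra currency to break the agent's ties. Let
$\tau=1/n$. Choose $M<\infty$ with $\E\min(x_*,M)\ge(1-\tau)\E x_*$, and choose
$\delta>0$ with $\delta M\le\min\{\tau,(1-\tau)\pi\}$. Write
$V(\lambda)=\sum_\omega\lambda(\omega)\min(x(\omega),M)$. The agent submits an
admissible offer $(\lambda,m)$, and he may also name a currency solution $k$.
The principal selects each eligible $\omega$ with probability
$(1-\tau)\lambda(\omega)$, and selects $k$ with probability
\[
 \frac{(1-\tau)m+\delta V(\lambda)}{y(k)} .
\]
These probabilities sum to at most $1$, since $y(k)\ge1$.

Let $\lambda^\circ$ be the restriction of $\lambda$ to the samples. Each unit of
$\lambda$ on an unsampled solution earns the agent at most $\delta M$ and costs
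him $(1-\tau)\pi$. So he loses nothing by deleting unsampled solutions from his
signal, and the offer stays admissible. The remaining offers form a polytope, so
a best response exists. By \eqref{eq:adm}, his utility from any signal is at
most
\[
 (1-\tau)u_*+\delta V(\lambda^\circ).
\]
Suppose he has a currency sample, and let $\lambda^*$ be the output of the
exchange rule. By Lemma~\ref{lem:adm} he can obtain
$(1-\tau)u_*+\delta V(\lambda^*)$. Hence every best response has
$V(\lambda^\circ)\ge V(\lambda^*)$, and the principal gets at least
$(1-\tau)V(\lambda^*)$. The event that there is no currency sample has
probability at most $1/n$ and is independent of $x_*$, so it costs her at most
$\E x_*/n$. Theorem~\ref{thm:exchange} now gives part 2.

For part 3, the principal accepts any single proposal from the set that defines
the rule of Theorem~\ref{thm:obliv}, as in \citet{kk}. Optimality is
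Proposition~\ref{prop:det}. The final assertion follows from parts 2 and 3,
since factor $1$ is attainable when $n=1$.
\end{proof}

\section{Binary outcomes}

In the binary model there is a finite list of options. Option $i$ is feasible
with probability $p_i>0$, independently of the others, and is then worth $x_i$
to the principal and $y_i$ to the agent. It can be adopted only after it has
been examined, at a cost $c_i\le p_iy_i$ that is deducted from both parties'
utilities. At most $n$ options can be examined. As in \citet{kk}, an agent who
faces an eligible set of at most $n$ options follows the policy of
\citet{weitzman}: he examines them in decreasing order of $y_i-c_i/p_i$ and
proposes the first feasible one.

\citet{kk} lose a factor $1-1/e$ in choosing the $n$ options and a further
factor $1/2$ in delegating. The first loss disappears if we choose the options
together with a threshold that equals the total expected excess above it.
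Thresholds of this kind are standard for prophet inequalities \citep{sc,abdi}.

\begin{thm}
Some eligible set of at most $n$ options gives the principal at least half of
the expected net value of the best adaptive search that examines at most $n$
options.
\end{thm}
\begin{proof}
Let $\zeta_i=x_i-c_i/p_i$, and let $\theta\ge0$ solve
$\theta=\max_{|R|\le n}\sum_{i\in R}p_i(\zeta_i-\theta)^+$. The right side is
continuous and non-increasing in $\theta$, so a solution exists. Let $R$ be a
maximizer from which all options with $\zeta_i\le\theta$ have been removed.

For any search procedure, let $A_i$ indicate that it adopts a feasible option
$i$, and let $B_i$ indicate that it examines $i$. Since $B_i$ is independent of
the feasibility of $i$, the expected net value is at most
\[
 \theta+\sum_i\E[A_i(x_i-\theta)-B_ic_i]
 \le\theta+\E\sum_iB_i\,p_i(\zeta_i-\theta)^+\le2\theta .
\]
Now delegate with eligible set $R$, and let $\varphi$ be the probability that no
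member of $R$ is feasible. Each $i\in R$ is examined with some probability
$e_i\ge\varphi$, and $\sum_{i\in R}e_ip_i=1-\varphi$. The net value is
\[
 \sum_{i\in R}e_ip_i\zeta_i\ \ge\
 (1-\varphi)\theta+\varphi\sum_{i\in R}p_i(\zeta_i-\theta)=\theta .\qedhere
\]
\end{proof}

For $n\ge2$, no eligible set can guarantee more. To see this, take two costless
options with $(p_i,x_i,y_i)=(1,1,2)$ and $(\delta,1/\delta,1)$, and let
$\delta\to0$.

\appendix

\section{Proofs of Prophet Inequalities}\label{app:proofs}

\subsection{The quota rule}

We first show that only two quantities matter: the total mass assigned, and the
mass left for a sample of the very highest quality. Write
$r_j=\Gamma(1+\kappa)^j/\Gamma(2+j\kappa)$.

\begin{lem}\label{lem:two}
The quota rule satisfies a prophet inequality with factor
$\rho=\min\bigl\{1-r_n,\ \frac1n\sum_{j=0}^{n-1}r_j\bigr\}$.
\end{lem}
\begin{proof}
The quotas are i.i.d.\ with $\Pr(a_i\le u)=u^\kappa$. Let $\Sigma_j$ be a sum of
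$j$ of them. For $0\le u\le1$, Dirichlet's integral gives
$\Pr(\Sigma_j\le u)=\Gamma(1+\kappa)^ju^{j\kappa}/\Gamma(1+j\kappa)$, and hence
$\E(u-\Sigma_j)^+=r_ju^{1+j\kappa}$. The order of the samples is uniformly
random and independent of the quotas. Since
$\min\{a,(1-\Sigma)^+\}=(1-\Sigma)^+-(1-a-\Sigma)^+$, a sample with quota $a$
receives expected mass
\[
 \phi(a)=\frac1n\sum_{j=0}^{n-1}r_j\bigl(1-(1-a)^{1+j\kappa}\bigr).
\]
It is the principal's favorite with probability $a^b$, where $b=(n-1)\kappa$. We
must therefore show that
\begin{equation}\label{eq:tail}
 n\,\E\bigl[(\phi(a_1)-\rho a_1^b)\,\one[a_1>u]\bigr]\ge0
 \qquad\text{for }0\le u\le1 .
\end{equation}
At $u=0$ the left side is $\E\min(1,\Sigma_n)-\rho=1-r_n-\rho\ge0$. Also
$\phi(1)\ge\rho$.

The derivative of $\phi(a)/a^b$ has the sign of $k(a)=a\phi'(a)-b\phi(a)$. If
$b\ge1$, then $k\le0$, because $\phi$ is concave and $\phi(0)=0$. If $b<1$, then
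$\phi'$ is a positive combination of the functions $(1-a)^{j\kappa}$ with
$j\kappa<1$, so it is non-increasing and concave. Then $k'=(1-b)\phi'+a\phi''$
is non-increasing, so $k$ is concave with $k(0)=0$. In both cases $k$ never
passes from negative to positive. It follows that
$\{a\in(0,1]:\phi(a)\ge\rho a^b\}$ is an interval, and it contains $1$. If $u$
lies in this interval, the integrand in \eqref{eq:tail} is non-negative. If not,
the left side of \eqref{eq:tail} is at least its value at $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
Let $\gamma$ be Euler's constant, $\ell(s)=\ln\Gamma(2+s)$, and
$r(s)=e^{-\gamma s-\ell(s)}$. The function $\ell$ is convex, and $r$ is
decreasing and log-concave. Put $\theta=0.835$. As $\kappa$ runs from $0$ to
$\infty$, the quantity $r_n=\E(1-\Sigma_n)^+$ falls continuously from $1$ to
$0$. Choose $\kappa$ so that $r_n=r(\theta)$.

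By convexity $\ln\Gamma(1+\kappa)\ge-\gamma\kappa$. Thus $r_n\ge r(n\kappa)$,
and so $n\kappa\ge\theta$. For $t=j/n$, the function
$s\mapsto t\ell(s)-\ell(ts)$ is non-decreasing. Therefore
\[
 \ln r_j-t\ln r_n=t\ell(n\kappa)-\ell(tn\kappa)
 \ge t\ell(\theta)-\ell(t\theta)=\ln r(t\theta)-t\ln r(\theta),
\]
which says that $r_j\ge r(j\theta/n)$. Lemma~\ref{lem:two} now gives a factor of
at least $\min\{1-r(\theta),\int_0^1r(t\theta)\,dt\}$.

We have $r(\theta)<0.3577$. The values of $r(t\theta)$ at
$t=0,\frac14,\frac12,\frac34,1$ are at least $1$, $0.8007$, $0.6254$, $0.4776$
and $0.3575$. By log-concavity, the average over each quarter is at least the
logarithmic mean $(A-B)/\ln(A/B)$ of the two bounds $A,B$ at its ends. These
four means exceed $0.8966$, $0.7094$, $0.5481$ and $0.4146$, whose average
exceeds $0.642$.
\end{proof}

\subsection{The exchange rule}

Let $G(t)=\exp(-\int_0^tz)$. For large $n$, this is approximately the
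probability that no eligible sample precedes time $t$. Let $B(w)=w-w\ln w$, and
note that the substitution $w=e^{-z}$ turns $dz/D(z)$ into $-dw/(\beta+B(w))$.

\begin{lem}\label{lem:schedule}
We have $0.993<T<1$. For $t_0\le t<T$ we have $G(t)=W(z(t))$ and
$\int_t^TG=ce^{-z(t)}$. Moreover,
\[
 \int_0^T\min\{q,z(t)\}\,G(t)\,dt=c(1-e^{-q})\qquad\text{for }q\ge z_0 .
\]
In particular, $P:=\int_0^TG=c(1-e^{-z_0})/z_0=0.72587\ldots$\,.
\end{lem}
\begin{proof}
We have $W(0)=1$ and $(\ln W)'(z)=-z/D(z)$. So $G(t)$ and $W(z(t))$ agree at
$t_0$ and have the same logarithmic derivative afterwards. There
$G\,dt=ce^{-z}dz$, which gives $\int_t^TG$. Splitting the displayed integral at
the last time with $z(t)\le q$ gives $1-W(q)+qce^{-q}=c(1-e^{-q})$.

Since $t_0=\int_0^{z_0}\frac{z\,dz}{z_0D(z)}$, we can write $T=J-I$, where
\[
 J=\int_0^1\frac{dw}{\beta+B(w)},\qquad
 I=\int_0^{z_0}\Bigl(1-\frac z{z_0}\Bigr)\frac{ce^{-z}}{W(z)}\,dz .
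\]
Here $c-P\le I\le(c-P)/W(z_0)$ and $W(z_0)=0.99643\ldots$, so
$0.03689<I<0.0371$. Let $\beta_*=1/\alpha-1\in(0.3414,0.3415)$. By
\eqref{eq:kertz},
\[
 J-1=(\beta_*-\beta)\int_0^1\frac{dw}{(\beta+B)(\beta_*+B)} .
\]
The integral is at least $\int(\beta_*+B)^{-2}\ge1$, by Jensen's inequality and
\eqref{eq:kertz}. Hence $T>1.0304-0.0371>0.993$.

Since $\sqrt{\beta\beta_*}>0.325$, the integral is at most
$\int(0.325+B)^{-2}$. The function $B$ is concave, so we may replace it by its
linear interpolant at the points $w_k=k^2/100$. This gives the upper bound
\[
 \sum_{k=1}^{10}\frac{w_k-w_{k-1}}{(0.325+B(w_{k-1}))(0.325+B(w_k))}<1.206 .
\]
(Rounded up, the terms are $.0808$, $.1595$, $.1604$, $.1424$, $.1255$, $.1134$,
$.1061$, $.1030$, $.1042$, $.1099$.) Thus $J-1<0.0305\cdot1.206<0.0368<I$, and
$T<1$.
\end{proof}

Let $f(s)=(z(s)-z_1)G(s)$. This is the limiting density of the event that the
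earliest eligible sample is regular and has time $s$. Let $g(s)=\min\{4s/3,1\}$.

\begin{lem}\label{lem:f}
We have $f\ge1.04\,g$ on $[0,T)$, and $\int_{T-0.28}^TG<0.143$.
\end{lem}
\begin{proof}
Since $1/(\beta+B)$ is convex, the time interval on which $z\ge2$ has length
\[
 \int_0^{e^{-2}}\frac{dw}{\beta+B(w)}\ \ge\
 \frac{e^{-2}}{\beta+B(e^{-2}/2)}>0.241 .
\]
Hence $\int_{T-0.28}^TG\le ce^{-2}+0.039<0.143$, and $z$ reaches $2$ before time
$0.759$.

It now suffices to show that $f(s)\ge1.387s$ while $z\le2$, and that $f\ge1.04$
afterwards. For $s\le t_0<0.0358$ we have $f\ge0.05\,W(z_0)>0.0498>1.387s$.
After $t_0$,
\[
 f'(s)=W(z)Q(z),\qquad\text{where }Q(z)=\beta e^z+1+1.05z-z^2 .
\]
For $z_0\le z\le1$, both $W$ and $Q$ are positive and concave, so their product
is smallest at an endpoint. It exceeds $1.43$ at $z_0$ and $1.51$ at $1$, so the
bound persists.

For $1\le z\le2$, the derivative $Q'$ is convex and is negative at both ends,
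and $Q(2)>0$. So $W$ and $Q$ are positive and decreasing, and $f$ is concave in
$s$. At the right end, $f=1.95\,W(2)>1.066>1.387\cdot0.759$, so the bound holds
on this range too.

Finally, for $u\ge0$ we have $\beta e^{2+u}\ge2.29(1+u+u^2/2)$, and so
$Q(2+u)\ge1.39-0.66u+0.145u^2>0$. Thus $f$ stays above $1.066$ once $z\ge2$.
\end{proof}

We need to bound the mass that is moved without knowing the distribution of $y$.
The next lemma bounds $K$ from below by expressions that will telescope. For
$0\le y\le1$, define
\[
 \psi(y)=\int_\eps^{\hat y}\max\Bigl\{\frac1{4\eps},\frac1v\Bigr\}\,dv .
\]
Then $0\le\psi\le\ln4+14<\Lambda$, where $\Lambda=15.5$.

\begin{lem}\label{lem:kernel}
Let $1\ge y\ge y'\ge0$ and $\Delta=\psi(y)-\psi(y')$. Then
$K(y,y')\ge\mu-\mu^2\Delta$ for every $\mu\in[0,1]$.
\end{lem}
\begin{proof}
We have $\mu-\mu^2\Delta\le1/(4\Delta)\le\eps/(\hat y-\hat y')$, which handles
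the second term in $K$. For the first term, let $R=\hat y/\hat y'$, so that
$\Delta\ge\ln R$. If $\Delta\le\frac12$, then
$\mu-\mu^2\Delta\le1-\Delta\le e^{-\Delta}\le1/R$. If $\Delta>\frac12$, it is
enough to show that $4\Delta\ge R$. This is clear for $R\le2$. For $R>2$,
splitting the integral at $2\hat y'$ gives
$4\Delta\ge4\ln2+(R-2)\hat y'/\eps\ge R$.
\end{proof}

Let $y(t)$ be the agent's utility for a solution with time $t$, a non-increasing
function. Define
\[
 \Pi=P-\underbrace{\eps\int_0^TG(t)\one[y(t)<\eps]\,dt}_{\textstyle\mathrm{Loss}}
 +\underbrace{(1-\eps)\iint_{0<s<t<T}f(s)e^{-z_1(t-s)}K(y(s),y(t))\,ds\,dt}
 _{\textstyle\mathrm{Gain}} .
\]
We will see that a premium sample receives about this much mass, or more.

\begin{lem}\label{lem:premium}
For every distribution of $y$ we have $\Pi>0.7508>\bar c$.
\end{lem}
\begin{proof}
Suppose first that $y(t)<\eps$ throughout $(T-0.28,T)$. On this interval $K=1$
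and $f\ge1.04\,g(0.713)>0.988$. Hence
$\mathrm{Gain}\ge\frac{59}{60}\cdot0.988\cdot e^{-0.014}\cdot0.28^2/2>0.0375$,
while $\mathrm{Loss}\le\eps P<0.0121$. So $\Pi>0.751$.

Otherwise $\mathrm{Loss}<0.143\,\eps<0.0024$, by Lemma~\ref{lem:f}. To bound the
gain, group the pairs $(s,t)$ by their distance $r=t-s$. Let $L=0.743$, and fix
$0<r<L$ and $\theta\in[0,1]$. The quantity $\Delta(s)=\psi(y(s))-\psi(y(s+r))$
is non-negative, and
\[
 \int_0^{T-r}\Delta(s)\,ds
 =\int_0^r\psi(y(s))\,ds-\int_{T-r}^T\psi(y(s))\,ds\le\Lambda r .
\]
Apply Lemma~\ref{lem:kernel} with $\mu(s)=\min\{1,\theta/\sqrt{g(s)}\}$. Then
$g\mu^2\le\theta^2$ and $g\mu=\theta\sqrt g-(\theta\sqrt g-g)^+$. Direct
integration gives $\int_0^\infty(\theta\sqrt g-g)^+=\theta^4/8$ and
$\int_0^{T-r}\sqrt g\ge T-r-\frac14\ge L-r$. Therefore
\[
 \int_0^{T-r}g(s)K(y(s),y(s+r))\,ds\ \ge\
 h(r):=\theta(L-r)-\frac{\theta^4}8-\theta^2\Lambda r .
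\]
Let $r_0=L/32$. Take $\theta=1$ for $r\le r_0$, and take
$\theta=(L-r)/(2\Lambda r)\le r_0/r$ for $r>r_0$. Then
\begin{align*}
 \int_0^Lh(r)\,dr&\ge\Bigl(L-\frac18\Bigr)r_0-\frac{(1+\Lambda)r_0^2}2
 +\frac{L^2}{4\Lambda}\Bigl(\ln32-\frac{31}{16}+\frac{1023}{2048}\Bigr)
 -\frac{r_0}{24}\\
 &>0.01434-0.00445+0.01805-0.00097=0.02697 .
\end{align*}
Also $h(r)\le(L-r)^2/(4\Lambda r)$ for every $r$, so
$z_1\int_0^Lrh(r)\,dr\le z_1L^3/(12\Lambda)<0.00012$. Using
$e^{-z_1r}\ge1-z_1r$ and Lemma~\ref{lem:f}, we get
$\mathrm{Gain}>\frac{59}{60}\cdot1.04\cdot0.02685>0.0274$. Hence
$\Pi>0.72587-0.0024+0.0274>0.7508$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
We may assume that $n$ is large. Each sample lands in the (time, rank) rectangle
$[0,1]\times[0,N]$ with density $1/n$. Given one or two of the samples, the
others all avoid a region of area $\nu\le2$ with probability at least
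$(1-\nu/n)^n\ge(1-4/n)e^{-\nu}$. All the regions below lie in the eligible set,
whose area is at most $-\ln(c\beta)<2$.

For $0\le q\le N$, let $H(q)$ be the expected mass given to samples of rank at
most $q$. We write $\gtrsim$ for an inequality that holds up to a factor
$1-O(1/n)$, and we show that $H(q)\gtrsim\bar c(1-e^{-q})$.

\emph{Case $q\ge z_0$.} Whenever the earliest eligible sample has rank at most
$q$, samples of rank at most $q$ receive mass at least $1-\eps$, because mass is
diverted only to premium samples. By Lemma~\ref{lem:schedule},
$H(q)\gtrsim(1-\eps)\int_0^T\min\{q,z\}G=\bar c(1-e^{-q})$.

\emph{Case $q\le z_1$.} Consider a premium sample with time $t$. If it is the
earliest eligible sample, which has probability $\gtrsim G(t)$, it receives
$1-\eps\one[y(t)<\eps]$. Suppose instead that the earliest eligible sample is
regular with time $s<t$, and that no premium sample lies between the two. This
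event has density $\gtrsim f(s)e^{-z_1(t-s)}$ in $s$, and our sample then
receives at least $(1-\eps)K(y(s),y(t))$. Here we must omit the times with
$z(s)>N$, but the integral of $f$ over those times is at most
$c(1+N)e^{-N}=O(1/n)$. Thus $H(q)\gtrsim q\Pi\ge\bar cq$, by
Lemma~\ref{lem:premium}.

\emph{Case $z_1<q<z_0$.} A sample with time $t<T$ and rank in $(z_1,q]$ receives
$1-\eps$ if no eligible sample precedes it and no premium sample follows it.
This has probability $\gtrsim G(t)e^{-z_1}$. Since $P\ge ce^{-z_0/2}$ and
$z_1=z_0/2$,
\[
 H(q)\gtrsim\bar c\,\bigl[z_1+(q-z_1)e^{-z_0}\bigr].
\]
The bracket minus $1-e^{-q}$ is decreasing for $q\le z_0$. At $q=z_0$ it equals
$\frac{z_0}2(1+e^{-z_0})-\int_0^{z_0}e^{-z}dz$, which is non-negative by
convexity.

Finally, a value $v$ with rank $q$ has
\[
 \Pr(x_*>v)=1-\Bigl(1-\frac qN\Bigr)^n
 \le\frac nN\Bigl[1-\Bigl(1-\frac qN\Bigr)^N\Bigr]
 \le\frac{1+1/N}{1-\eta}\,(1-e^{-q}).
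\]
The first inequality is concavity in the exponent. The second uses
$(1-q/N)^N\ge e^{-q}(1-q^2/N)$ and $q^2\le e^q-1$.
\end{proof}

\subsection{The oblivious stopping rule}\label{app:obliv}

\begin{proof}[Proof of Theorem~\ref{thm:obliv}]
Write $d=n-1$ and $S=S_{\alpha_n}$. Describe a solution by $p=1-F(x(\omega))$
and $t=\Pr(y>y(\omega))$, which are independent and uniform. Let $t(p)$ be the
left side of \eqref{eq:alphan} with $a=\alpha_n$ and upper limit $p$. Let
$\zeta:[0,1]\to[0,1]$ be its inverse, and let $Z(t)=\int_0^t\zeta$. The rule
takes the earliest sample with $p\le\zeta(t)$.

Since $S'(p)=-\alpha_n\,nd\,p(1-p)^{n-2}$, we have $(S^{1/n})'(p)=-p\,t'(p)$.
Hence $1-Z(t(p))=S(p)^{1/n}$. A sample with a given value of $p$ is therefore
selected with probability
\begin{equation}\label{eq:equal}
 \int_{t(p)}^1(1-Z(t))^d\,dt=\alpha_n\int_p^1(n-1)(1-u)^{n-2}\,du
 =\alpha_n(1-p)^d .
\end{equation}
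This is $\alpha_n$ times the probability that it is the principal's favorite,
which proves the prophet inequality.

To compare $\alpha_n$ with $\alpha$, put $w=(1-p)^d=e^{-s}$ and
$C=\Pr(\mathrm{Bin}(n,p)\le1)=w(1+pd)$. For $s>0$ we have $pd<s$, so the
derivative of $\ln C^{d/n}$ with respect to $s$ is
$-pd/(1+pd)>-s/(1+s)$. Hence $C^{d/n}>e^{-s}(1+s)=B(w)$. By concavity,
$S_\alpha^{d/n}=(1-\alpha+\alpha C)^{d/n}>1-\alpha+\alpha B(w)$. By
\eqref{eq:kertz}, the left side of \eqref{eq:alphan} is less than $1$ at
$a=\alpha$, so $\alpha_n>\alpha$.
\end{proof}

\section{Limits of the bounds}\label{app:limits}

Throughout this appendix, the agent's best response is a measurable function of
his samples and his utilities for them.

\begin{prop}\label{prop:det}
For $n\ge2$, deterministic mechanisms cannot guarantee a factor above
$\alpha_n$, even if $y$ is observed.
\end{prop}
\begin{proof}
Keep the notation of Appendix~\ref{app:obliv}. Let $\chi=S^{-d/n}$,
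$\xi(p)=\int_p^1\chi'(u)\,du/u$, and $X(p)=1+\int_0^p\xi$. The function $\xi$ is
bounded and strictly decreasing, and differentiation shows that
$X(p)-p\xi(p)=\chi(p)$. Since $X$ is concave,
\[
 X(\sigma)\le\chi(p)+\sigma\xi(p)\qquad\text{for all }\sigma,p\in[0,1],
\]
with equality when $\sigma=p$. Let $(p,t)$ be uniform on $\Omega=[0,1]^2$, with
$x=\xi(p)+\delta^{-1}\one[p\le\delta]$ and $y=1-t$. As $\delta\to0$, the
benchmark $\E x_*$ tends to $V_*=n\bigl(1+\int_0^1\xi(p)(1-p)^d\,dp\bigr)$.

In a deterministic mechanism, the agent obtains his favorite sample in the range
of the mechanism, if he has one. Let $\sigma(t)$ be the measure of the section
of this range at $t$, and let $Y(t)=\int_0^t\sigma$. The principal gets at most
$n\int_0^1(1-Y)^dX(\sigma)\,dt$. Define $p(Y)$ by $S(p(Y))^{1/n}=1-Y$, with
$p(Y)=1$ if there is no solution. Let $\Phi(Y)=(1-Y)^d\xi(p(Y))\ge0$. The
tangent bound gives $(1-Y)^dX(\sigma)\le1+\sigma\Phi(Y)$, and so
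\[
 n\int_0^1(1-Y)^dX(\sigma)\,dt\le n\Bigl(1+\int_0^1\Phi\Bigr).
\]
Equality holds for $\sigma=\zeta$, because then $p(Y(t))=\zeta(t)$ and $\Phi$
vanishes beyond $Z(1)$. By \eqref{eq:equal}, the left side is then
$\alpha_nV_*$.
\end{proof}

The remaining bounds apply to all randomized mechanisms. The first is an i.i.d.\
version of an observation of \citet{bd}.

\begin{prop}
If $x$ and $y$ are arbitrary, no factor above $1/2$ can be guaranteed for any
$n\ge2$.
\end{prop}
\begin{proof}
Let $\Omega$ have two points. The first has $(x,y)=(1,1)$. The second has
probability $\delta$ and $(x,y)=(\frac1{n\delta},0)$. Then $\E x_*\to2$ as
$\delta\to0$. An agent who has sampled both points maximizes the probability of
the first; call this maximum $a$. The principal gets at most $a$ from the first
point and at most $1-a+O(\delta)$ from the second.
\end{proof}

\begin{prop}
If $y$ is hidden and $n\ge2$, no factor above $2n/(3n-1)$ can be guaranteed.
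\end{prop}
\begin{proof}
Let $(w,w')$ be uniform on $\Omega=[0,1]^2$. Call a solution \emph{rare} if
$w\le\delta$, and \emph{common} otherwise. Let
$x=\delta w+\frac2{(n-1)\delta}$ on rare solutions and $x=\delta w+1$ on common
ones. As $\delta\to0$, we have $\E x_*\to1+\frac{2n}{n-1}$.

Suppose for now that the $\ln y_i$ are i.i.d.\ uniform on $[0,L]$, independently
of the samples, with $L$ large. Let $\E_0$ denote expectation given that all
samples are common, and $\E_i$ expectation given that only sample $i$ is rare.
Fix $j\ne i$, and let $a=\max(y_i,y_j)\ge1$. Change the agent's situation by
replacing $\omega_i$ with a random rare solution, $y_i$ with $\min(y_i,y_j)$,
and $y_j$ with $La$. This changes his utility for any lottery $\lambda$ by
$(La-y_j)\lambda(\omega_j)$, up to an error of at most $a+1\le2a$. Adding the
optimality conditions for the old and new best responses shows that the mass
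$\lambda_j$ on $\omega_j$ falls by at most $4/(L-1)$.

On each of the events $y_j>y_i$ and $y_j<y_i$, the change in
$(\ln y_i,\ln y_j)$ is one-to-one and preserves area. It leaves $[0,L]^2$ with
probability at most $(\ln L)/L$. Hence $\E_0\lambda_j\le2\E_i\lambda_j+o(1)$ as
$L\to\infty$. With $C=\sum_j\E_0\lambda_j$, this gives
$\sum_i\E_i\lambda_i\le n-\frac{n-1}2C+o(1)$. The principal's utility is
therefore at most
\[
 C+\frac2{n-1}\Bigl(n-\frac{n-1}2C\Bigr)+o(1)+O(\delta)
 =\frac{2n}{n-1}+o(1)+O(\delta).
\]

It remains to realize $y$ as a function on $\Omega$. Let $U_1,\dots,U_k$ be
i.i.d.\ uniform on $[0,1]$, and let $\ln y(w,w')$ be $L$ times the fractional
part of $U_{\lceil kw'\rceil}+kw'$. For each choice of the $U$'s, this function
is atomless and independent of $x$. Over the random choice of the $U$'s, the
$y_i$ have the law assumed above unless two samples share a value of
$\lceil kw'\rceil$, which has probability at most $n^2/k$. Since $x$ is bounded,
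for large $k$ some choice of the $U$'s gives the stated bound up to an
arbitrarily small error.
\end{proof}

\begin{prop}
If $y$ is observed, no factor above $(2+\sqrt2)/4<0.854$ can be guaranteed for
all large $n$.
\end{prop}
\begin{proof}
We reduce to a stopping problem with two i.i.d.\ stages, for which this constant
is due to \citet{hk}. Let $y$ be uniform on $[0,1]\cup[L,L+1]$, and call a
sample \emph{favored} if $y\ge L$. Let $A$ and $A'$ be the largest values of $x$
among the favored samples and among the rest, with the maximum of an empty set
taken to be $0$. The agent's utility is within $1$ of $L$ times the mass on
favored samples. In a best response this mass is therefore within $2/L$ of its
supremum over all signals, which depends only on the favored samples. As
$L\to\infty$, the principal thus gets at most
$\E\max\{A,\E[A'\mid\text{favored samples}]\}+o(1)$.

Let $b=\sqrt2-1$. Let $x=2bn$ with probability $n^{-2}$, $x=1$ with probability
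$2\ln(1/b)/n$, and $x=0$ otherwise, and add independent noise that is uniform on
$[0,1/n]$. As $n\to\infty$, the conditional expectation of $A'$ is bounded and
tends in probability to $(1-b)+b=1$. So the upper bound tends to $1+b$, while
$\E x_*\to1-b^2+2b$. The ratio is $(2+\sqrt2)/4$.
\end{proof}

\end{document}
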